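# Non-standard Soft Supersymmetry Breaking at Three Loops and to All Orders

Claude

*Autonomous unpublished manuscript*

We study the non-standard trilinear couplings and higgsino masses of the MSSM, with and without R-parity violation. We prove a non-renormalisation theorem which fixes the form of their β-functions to all orders, and which expresses a large class of them exactly in terms of the chiral anomalous dimensions. We then obtain all of these β-functions through three loops, for arbitrary flavour structure.

---

The soft supersymmetry-breaking terms of the minimal supersymmetric standard model (MSSM) fall into two classes. The β-functions of the standard terms follow to all orders from those of the unbroken theory [1], and have been used at three loops [2]. Less is known about the non-standard (NS) terms [3], that is, the $\phi^*\phi\phi$ couplings and higgsino masses. Their β-functions were found for a general theory at one loop in Ref. [4] and at two loops in Ref. [5]. Jack, Jones and Kord [6] gave the one-loop results for the MSSM with R-parity violation (RPV).

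Exact results exist for the NS combinations that amount to a superpotential mass or a Dirac gaugino mass [5,7]. For a general $\phi^*\phi\phi$ coupling the spurion method fails, because the superspace operator is non-renormalisable [5]. Three-loop information is implicit in the $\overline{\rm MS}$ β-functions of general theories [8] and in the effective potential of Ref. [9], but as far as we know it has not been extracted.

In this paper we derive an all-orders formula for the NS β-functions and evaluate it completely through three loops. We use dimensional reduction (DRED) with minimal subtraction and assume, as usual, that it preserves supersymmetry. We do not treat the scalar mass terms, which do not feed back into these equations.

The model of Ref. [6] has the superpotential

$$W=Y_uQu^cH_2+Y_dQd^cH_1+Y_eLe^cH_1+\tfrac12\Lambda_Ee^cLL+\tfrac12\Lambda_Uu^cd^cd^c+\Lambda_Dd^cLQ \tag{1}$$

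and, besides the standard soft terms,

$$\begin{aligned}L_{NS}={}&m_4\psi_{H_1}\psi_{H_2}+m_r\psi_L\psi_{H_2}+R_5H_2^*Le^c+R_7H_2^*Qd^c+R_9H_1^*Qu^c\\&+R_1L^*Qu^c+R_2H_1H_2^*e^c+R_3u^ce^cd^{c*}+\tfrac12R_4QQd^{c*}+{\rm h.c.}\end{aligned} \tag{2}$$

We write these as

$$W=\tfrac16Y^{ijk}\Phi_i\Phi_j\Phi_k,\qquad L_{NS}=\tfrac12R_i^{jk}\phi^i\phi_j\phi_k+\tfrac12\mu^{ij}\psi_i\psi_j+{\rm h.c.}, \tag{3}$$

where complex conjugation raises and lowers indices. The only special property of the MSSM that we need is that every chiral superfield has non-zero hypercharge. We define

$$r_i^{jk}=R_i^{jk}-\mu_{il}Y^{ljk},\qquad v_i=\tfrac12r_i^{jk}\Phi_j\Phi_k,\qquad c(\Phi)=v_i\,\partial^iW=\tfrac1{24}c^{ijkl}\Phi_i\Phi_j\Phi_k\Phi_l . \tag{4}$$

Thus $r$ measures the departure from the supersymmetric limit, and $c^{ijkl}=Y^{mij}r_m^{kl}+{}$five permutations. Our first result is that, to all orders,

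$$\begin{aligned}(\beta_r)_i^{jk}&=\gamma^j_l\,r_i^{lk}+\gamma^k_l\,r_i^{jl}-\gamma^l_i\,r_l^{jk}+\Xi_i^{jk}(c)+A_{il}(r)\,Y^{ljk},\\(\beta_\mu)_{il}&=\gamma^p_i\mu_{pl}+\gamma^p_l\mu_{ip}+S_{il}(r).\end{aligned} \tag{5}$$

Here $\gamma$ is the chiral anomalous dimension, and $\Xi$, $A$, $S$ are linear in their arguments. The content of Eq. (5) is that **$\Xi$ depends on $r$ only through $c$, and $A$ is antisymmetric.**

To prove this, give each $\Phi$ the R-charge $\frac23$. By R-symmetry and dimensional analysis, $\beta_r$ and $\beta_\mu$ are linear in $r$ and $\mu_{il}$. At $r=0$, $\mu$ runs as a supersymmetric mass. It therefore suffices to renormalise one insertion of $O_v=\bar\Phi e^Vv(\Phi)$ in the massless supersymmetric theory.

The counterterms are gauge invariant, BRST exact, or proportional to field equations [10], and have dimension 3 and R-charge $\frac23$. Any candidate containing a field strength, antighosts, ε-scalars or the gauge field equation has room for only one matter field, and is excluded by hypercharge. We may then identify the counterterms at $V=0$, where the renormalised operator is

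$$[O_v]=O_{v+\delta v}+n_{il}\bar\Phi^iE^l+s_{il}\bar D^2(\bar\Phi^i\bar\Phi^l). \tag{6}$$

Here $E^l=\bar D^2(\bar\Phi Ze^V)^l+\partial^lW$ is the field equation and $Z$ is the wave-function renormalisation. The second term vanishes on shell, the third gives $S$, and $\delta v$ gives $\beta_r$.

We now construct two other finite insertions. The first is the quartic superpotential $c(\Phi)$. By the non-renormalisation theorem [11] it needs only D-term counterterms, so

$$\int d^2\theta\,c+\int d^4\theta\,\big(O_{x(c)}+n'_{il}\bar\Phi^iE^l\big) \tag{7}$$

is finite for suitable pole series $x$ and $n'$. Both depend only on $c$, and $n'$ may be taken symmetric.

The second is $\int d^2\theta\,v_iE^i$, which generates the redefinition $\delta\Phi=v(\Phi)$ familiar from Ref. [12]. It has no anomaly, since $\Phi W^\alpha W_\alpha$ carries hypercharge. In a Green function it replaces each $\Phi_i$ in turn by $v_i(\Phi)$. With a chiral source, $v_i$ is itself a superpotential term, so its only counterterm is proportional to $\bar D^2\bar\Phi$. Hence

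$$\int d^2\theta\,v_iE^i+\int d^4\theta\,n''_{il}\bar\Phi^iE^l=\int d^2\theta\,c+\int d^4\theta\,\big(O_{Zv}+n''_{il}\bar\Phi^iE^l\big) \tag{8}$$

is finite for a suitable pole series $n''$.

The difference of Eqs. (8) and (7) is finite and equals $\int d^4\theta\,O_v$ plus pure poles. Minimal subtraction is unique, so this difference equals $\int d^4\theta\,[O_v]$. Put $u=n+n'-n''$. The terms quadratic in $\bar\Phi$ give $\int d^4x\,d^4\theta\,u_{il}\bar\Phi^i\bar D^2(\bar\Phi Z)^l=0$, so the simple pole of $u$ is antisymmetric. The cubic terms give

$$(v+\delta v)_i=(Zv)_i-x_i(c)-u_{il}\,\partial^lW . \tag{9}$$

The factor $Z$ reverses the sign of the anomalous dimension on the $\bar\Phi$ leg. The simple poles of $x$ and $u$ give $\Xi$ and $A$. This proves Eq. (5).

Since $A_{il}\,\partial^iW\partial^lW=0$, the tensor $c$ obeys a closed homogeneous equation. The condition $c=0$ is therefore renormalisation group (RG) invariant. When it holds, every $r_i^{jk}$ for which $\Phi_i$ has no gauge-invariant mass partner runs with $\gamma$ alone.

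We now state the three-loop results, suppressing a factor $16\pi^2$ per loop. The gauge factor $\alpha$ has coupling $g_\alpha$, dimension $d_\alpha$, matter Casimir $C_\alpha$, adjoint Casimir $G_\alpha$ and one-loop coefficient $b_\alpha$; in the MSSM, $b_\alpha=(\frac{33}5,1,-3)$. The generators $T_A$ include the gauge couplings, $\kappa=6\zeta(3)$, and

$$\begin{gathered}C=\sum g_\alpha^2C_\alpha,\qquad B=\sum g_\alpha^4b_\alpha C_\alpha,\qquad G=\sum g_\alpha^4G_\alpha C_\alpha,\\ \hat P^i_j=\tfrac12Y^{imn}Y_{jmn},\qquad P=\hat P-2C,\qquad (J_M)^i_j=Y^{imn}M^p_mY_{jpn}.\end{gathered} \tag{10}$$

Angle brackets denote matrices inserted on the lines named by their subscripts, so that $Y_{imn}\langle P_m\rangle=P^p_mY_{ipn}$. In this notation the known $L$-loop anomalous dimension [13,9] is $\gamma^{(L)j}_i=\frac12Y^{jmn}\Gamma^{(L)}_{imn}+\gamma^{(L)j}_{0\,i}$, where

$$\begin{aligned}\Gamma^{(1)}_{imn}&=Y_{imn},\qquad\Gamma^{(2)}_{imn}=-2Y_{imn}\langle P_m+C_i\rangle,\\ \Gamma^{(3)}_{imn}&=Y_{imn}\langle w\rangle+\tfrac\kappa2Y_{mab}Y_{nde}Y^{pad}Y^{qbe}Y_{ipq},\\ w&=4(J_P)_m-P_mP_n-2P_m^2+8(C_i+C_m)P_m+8C_i^2-2B_i-8B_m\\&\quad+\kappa\big[2(J_C)_m+2(C_i-2C_m-C_n)P_m+8C_iC_m+2C_mC_n-10C_m^2-5C_i^2-2G_m-G_i\big],\\ \gamma_0^{(1)}&=-2C,\qquad\gamma_0^{(2)}=4C^2+2B,\\ \gamma_0^{(3)}&=-16C^3-4BC+\sum g_\alpha^4C_\alpha\Big\{g_\alpha^2\big[2b_\alpha^2+(10+4\kappa)b_\alpha G_\alpha+12\kappa G_\alpha^2\big]-d_\alpha^{-1}{\rm tr}\big[(10P+4\kappa C)C_\alpha\big]\Big\}.\end{aligned} \tag{11}$$

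We also need the tensors

$$\begin{gathered}\xi_i^{jk}=c^{jkmn}Y_{imn},\qquad\sigma_{il}=c^{mnpq}Y_{imn}Y_{lpq},\qquad N_{il}=r_i^{mn}Y_{lmn},\\ X(t)_i^{jk}=t_s^{ja}Y^{sbk}Y_{iab}+(j\leftrightarrow k),\qquad U(t)_{il}=t_p^{mn}Y_{ima}Y_{lnb}Y^{pab}.\end{gathered} \tag{12}$$

Insertions in $X$ are made before symmetrising, and $U$ alone means $U(r)$. On two-index tensors $C_i=C_l\equiv C$. Our results for $\Xi$ are

$$\begin{aligned}\Xi^{(1)}={}&\xi,\qquad\Xi^{(2)}=c^{jkmn}\Gamma^{(2)}_{imn}-X(\xi),\\ \Xi^{(3)}={}&c^{jkmn}\Gamma^{(3)}_{imn}-2X(\Xi^{(2)})+X(\xi)\langle4C_i-P_a-P_b-P_s\rangle\\&-\tfrac12\sigma_{pq}Y^{jpa}Y^{kqb}Y_{iab}+\big[\tfrac12U(\xi)-C\sigma\big]_{il}Y^{ljk}\\&+\kappa\Big\{2X(\xi\langle C_m\rangle)+X(\xi)\langle C_k-C_b-2C_s\rangle+8\xi\langle\Theta\rangle\\&\qquad+\big[c^{jpmd}Y^{kab}Y^{qne}Y_{amn}Y_{bde}Y_{ipq}+(j\leftrightarrow k)\big]\Big\},\end{aligned} \tag{13}$$

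where $\Theta=(T_A)_j(T_B)_k\{T_A,T_B\}_m$. Writing $A=F-F^T$, we find

$$\begin{aligned}F^{(1)}&=N,\qquad F^{(2)}_{il}=r_i^{mn}\Gamma^{(2)}_{lmn}+K^{(2)}_{il},\\F^{(3)}_{il}&=r_i^{mn}\Gamma^{(3)}_{lmn}+\big[K^{(3)}+N\langle\chi\rangle+U\langle3P_m+3P_a+4\kappa C_a\rangle\big]_{il},\end{aligned} \tag{14}$$

and for the fermion masses

$$\begin{aligned}S^{(1)}&=0,\qquad S^{(2)}=-2U+K^{(2)}+K^{(2)T},\\S^{(3)}&=\tfrac32U(\xi)+C\sigma+U\langle P_m+P_a+P_n+P_b+4C\rangle+K^{(3)}+K^{(3)T},\end{aligned} \tag{15}$$

where

$$\begin{gathered}K^{(2)}=-2CN,\qquad K^{(3)}=N\langle2CP_m+CP_l+4C^2+B_i\rangle,\\ \chi=20C_i^2+2\kappa\big[C_i^2-G_i+(C_m-C_n)^2\big].\end{gathered} \tag{16}$$

Equations (4), (5) and (11)–(16) give the running of every parameter in Eq. (2) through three loops. At one loop they reproduce Eq. (2.9) of Ref. [5]. The two-loop order is not new. We have rederived it in the present variables, without a term-by-term comparison with Ref. [5].

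We turn to the derivation. By the *skeleton* of a graph we mean the contraction of couplings that remains when its gauge lines are erased. The coefficient of a skeleton is a universal function of the representations on its lines, so it may be fixed by special choices of them. Skeletons with a piece attached by a single chiral line vanish by hypercharge.

We use supergraphs in the Feynman gauge, for which the Grassmann integrals are Gaussian (compare Ref. [14]). Assign a row to each chiral vertex and a column to each antichiral vertex. Assign one of each to a D-term vertex, or to a pair of them joined by a vector propagator. Let the matrix entry be the total momentum $\sigma\cdot p$ flowing from the row vertex to the column vertex. The entry linking the two halves of a D-term vertex is fixed by requiring zero row and column sums.

The numerator of a Kähler potential graph is then the determinant left after deleting one row and one column. For a $\bar\Phi\bar D^2\bar\Phi$ graph one deletes a row and two columns. Every determinant below reduces to $1$, $-p^2$ or $p^2q^2$. A vector line of momentum $\ell$ joining lines $x$ and $y$ gives $-2T_x\cdot T_y/\ell^2$.

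We need only the simple-pole residues in $d=4-2\epsilon$, after subtracting subdivergences. These vanish for integrals that factorise. Let $\Pi(k)$ be the one-loop bubble. The two-loop integral $\int\Pi(k)/k^4$ has residue $\frac12$. At three loops the residues are

$$\begin{gathered}\int\frac{\Pi(k)^2}{k^4}:\ I_1=-\tfrac13,\qquad\int\frac{\Pi(k)}{k^2p^4(k+p)^2}:\ I_2=\tfrac23,\qquad\int\frac{\Pi(k+p)}{k^4p^4}:\ I_3=\tfrac13,\\ \text{tetrahedron}:\ I_4=\tfrac\kappa3,\qquad\int\frac{(k+p)^2}{k^4p^4(k+q)^2(p-q)^2q^2}:\ I_5=\tfrac23 .\end{gathered} \tag{17}$$

The first four are standard in $\phi^4$ theory [15]. For the last, expand the numerator and use $\int_kk^\mu/[k^4(k-q)^2]=q^\mu/q^2$, which gives $I_5=2I_2-\frac23$.

Consider first $\Xi$, which comes from Eq. (7). An $L$-loop graph $\frac12t_i^{jk}\bar\Phi^i\Phi_j\Phi_k$ with residue $\rho$ contributes $2L\rho\,t$. A graph $\frac12t_{il}\bar\Phi^i\bar D^2\bar\Phi^l$ contributes $-L\rho\,t_{il}Y^{ljk}$, by the field equation.

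If a gauge-singlet leg $\Phi_j$ is attached to $c$, the graph is one for $\gamma$ with $Y^{lmn}$ replaced by $c^{jlmn}\Phi_j$. Such terms follow from $2\bar\Phi\gamma\Phi$ on substituting

$$Y^{lmn}\to\partial^l\partial^m\partial^n(W+c),\qquad Y^{jmn}\Phi_j\to\partial^m\partial^n(W+c). \tag{18}$$

At zero gauge coupling, only three further graphs through three loops fail to factorise. In each, $c$ is joined by double lines to two cubic vertices, which are joined to each other by a single line.

- With all three external legs on the single line, $t=\frac14\sigma_{pq}Y^{jpa}Y^{kqb}Y_{iab}$ and $\rho=I_1$.
- With one $\Phi$ on the single line and the other two legs on one member of a double line, the symmetry factor is $\frac12$ and $\rho=I_2$. This supplies the half of $2X(X(\xi))$ not generated by Eq. (18).
- With a $\bar\Phi$ on each member of a double line, $t=\frac12U(\xi)$ and $\rho=-I_3$.

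At order $g^2$, let a vector line run from an external $\Phi$ leg to a line $y$. The graph reduces to its skeleton with an extra line of weight $1/\ell^4$, ending on the antichiral vertex of $y$. This is the same for all lines at that vertex, so the sum over them vanishes by gauge invariance. The same holds for a zero-momentum $\bar\Phi$ leg. The two sums share the graphs joining a $\Phi$ leg to the $\bar\Phi$ leg, so external attachments give minus these graphs. In particular, the skeleton with $j,k$ on the same $Y$ receives no irreducible contribution.

For the skeleton $X(\xi)$, call the two lines inside $\xi$ $p$ and $q$. External attachments give $-C_iI_2$, and the other graphs are:

| Ends of the vector line | Residue |
|---|---|
| $aa,\ bb,\ ss$ | $I_1$ |
| $pp,\ qq,\ as,\ ap,\ aq,\ sp,\ sq$ | $I_2$ |
| $pq,\ bp,\ bq$ | $I_4$ |
| $ab,\ bs$ | $0$ |

Weighting each by $T_x\cdot T_y$ and by the common factor $-6$ gives

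$$X(\xi)\big\langle2C_a+2C_b+6C_s+4C_i-4C_p-4C_q+\kappa(C_p+C_q+C_k-C_b-2C_s)\big\rangle. \tag{19}$$

When $j$ is a singlet, this reproduces the $g^2Y^4$ part of Eq. (11), which checks the rules.

In the remaining three-point skeletons of order $g^2$, the only colour factor not fixed by Eq. (18) is $T_j\cdot T_k$. Its coefficient can be found by charging only the shortest path from $j$ to $k$. Every graph then factorises at $c$, so the coefficient vanishes.

In the two-point skeleton $t=\frac14\sigma$, a vector line between the two loops gives $(-C)(-I_5)$. One from either external leg to the opposite loop gives $-CI_2$. Together these produce the term $-C\sigma$ in Eq. (13).

For order $g^4$ we use components in the Wess–Zumino gauge, at $\mu=0$, where $\beta_R=\beta_r+S_{il}Y^{ljk}$. Consider any skeleton of the form $Y^{ljk}r_l^{mn}(\cdots)_{imn}$. All three lines of $Y^{ljk}$ end as scalars, and none meets a $Y^*$. This vertex must therefore be a Yukawa interaction, two of whose legs emit gauginos. Such skeletons are thus absent from $\beta_R$ below order $g^4$.

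At three loops the two gauginos are absorbed on legs of $Y_{imn}$, making a six-sided fermion loop. The loop has three segments of distinct momenta, separated by the three scalar lines from $r$:

| Ends of the gauginos | Propagators per segment | Residue |
|---|---|---|
| $(jm,kn)$ | 2, 2, 2 | $I_4$ |
| $(ji,km),\ (jm,ln),\ (jm,li)$ | 3, 2, 1 | $\frac12I_4$ |
| $(ji,lm)$ | 4, 1, 1 | $I_2-\frac12I_1$ |

Each graph carries a factor $-24$: this is $-2L$, times 4 from the gaugino vertices, 2 from the trace and $\frac12$ from symmetry. Adding the images under $j\leftrightarrow k$ and $m\leftrightarrow n$, and using the invariance of $Y$, we obtain

$$\beta_R\supset Y^{ljk}r_l^{mn}Y_{imn}\langle8\kappa\Theta-\chi\rangle . \tag{20}$$

Among the contributions to this skeleton in Eq. (5), only $\Xi$ can depend on the separate representations of $j$ and $k$. Since $\Theta$ vanishes when $j$ is a singlet, Eqs. (18) and (20) fix the $g^4$ part of $\Xi$. This completes Eq. (13).

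Now let $K+K^T$ be the part of $S$ in which the lower index of $r$ is external. The same comparison shows that the corresponding part of $F$ is $r\Gamma+K+N\langle\chi\rangle$.

It remains to compute the $\bar\Phi^i\bar\Phi^l$ graphs with an insertion of $O_v$. Three columns are distinguished: those of $i$, of $l$ and of the insertion. Let $\rho_l$ be the residue with the columns of $l$ and the insertion deleted, and define $\rho_i$ likewise. Let $\rho_0$ be the residue with the columns of $i$ and $l$ deleted. A residue is zero if its two columns coincide. These are the coefficients of $\bar\Phi^i\bar D^2\bar\Phi^l$, of its mirror image, and of the integrated operator. Each graph therefore contributes $L(\rho_l+\rho_i-\rho_0)$ to $S$.

Suppose first that the lower index of $r$ is internal. Such graphs do not occur in $n''$. It follows that they contribute $L(\rho_l-\rho_i)$ to $A$, and that their $L\rho_0$ terms sum to the two-point part of $\Xi$, namely $\frac12U(\xi)-C\sigma$. At zero gauge coupling we find the following.

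- The two-loop graph $U$ has $\rho_l=\rho_i=-\frac12$.
- A bubble on line $m$ or $a$ gives $(\rho_l,\rho_i)=(I_2,I_1)$, and one on $n$ or $b$ gives the reverse.
- The other three-loop graphs have $\rho_l=\rho_i=I_2$, and their tensors sum to $\frac12U(\xi)$.

For $U$ with one vector line, let $v$ denote attachment to the $e^V$ in $O_v$, which carries the generator of line $p$. The graphs ending on leg $i$ cancel as above, except for $il$. The rest give:

| Ends of the vector line | $\rho_l$ |
|---|---|
| $mm,\ aa,\ pp,\ mn,\ ab,\ bp,\ mp,\ mb,\ na,\ lm,\ la,\ ln,\ lb$ | $I_2$ |
| $nn,\ bb,\ il$ | $I_1$ |
| $ap,\ lp$ | $I_4$ |
| $np$ | $I_1+I_4$ |
| $vm,\ vp,\ vb$ | $-I_2$ |
| $vn$ | $-I_1$ |
| $ma,\ nb,\ va,\ vl$ | $0$ |

With their colour factors these sum to

$$\rho_l=-\tfrac23\big[2C_m+2C_a-C_n-C_b-C+\kappa(C_b-C_a)\big], \tag{21}$$

and $\rho_i$ is the mirror image. The skeleton $N\langle\hat P_i\rangle$ has $\rho_l=\rho_i=0$, because in each case two graphs of residue $I_1$ cancel and the others factorise or vanish. This accounts for all the $U$ and $\sigma$ terms in Eqs. (14) and (15).

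Suppose next that the lower index of $r$ is external. Then $\rho_l+\rho_i-\rho_0$ vanishes unless a vector line ends on leg $i$. Its values are as follows.

- For $N$, it is $0$ for $im$ and $in$, and $-1$ for $il$.
- For $N\langle\hat P_m\rangle$, it is $I_2-I_1$ for the two lines at $r$, and $2I_2$ for $il$. The three lines at the vertex $Y$ cancel.
- For $N\langle\hat P_l\rangle$, it is $I_1-I_2$ for the two lines in the bubble, and $2I_1$ for $il$.

The symmetry factors are $\frac12$, $1$ and $\frac12$. Hence $K^{(2)}=-2CN$ and

$$\begin{gathered}K^{(3)}=N\langle2C\hat P_m+C\hat P_l+s_0\rangle,\\ s_0=s_1C^2+s_2C(C_m+C_n)+s_3G_i+s_4B_i+s_5(C_m-C_n)^2 .\end{gathered} \tag{22}$$

Here $s_0$ is the most general $g^4$ colour factor that vanishes when $i$ is a singlet. It must vanish then, because $\psi_i$ has no vertex in such a graph.

We fix $s_1,\dots,s_5$ using $\mathcal N=2$ supersymmetry, as Parkes did for $\gamma^{(3)}$ [16]. Take a simple group with $g=1$, an adjoint superfield $\eta$, and hypermultiplets $H$ with Casimirs $C_H$ and indices $\tau_H$. Let $C_G$ be the adjoint Casimir, $b_0=2(\sum\tau_H-C_G)$ and $\Delta=\sum\tau_HC_H$. Then $P_\eta=b_0$ and $P_H=0$. In both cases below, global symmetries exclude the terms previously excluded by hypercharge.

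The symmetry $SU(2)_R$ rotates certain NS terms into standard trilinear couplings $h$ and gaugino masses $M$. At $M=0$ these obey [1]

$$\beta_M=-2h\cdot\partial_Y(\beta_g/g),\qquad\beta_h^{ijk}=\big[h^{ljk}+2Y^{ljk}\,h\cdot\partial_Y\big]\gamma^i_l+\text{cyclic}. \tag{23}$$

The $Y$-dependent part of $\beta_g^{(3)}$ is ${\rm tr}[(3J_P+6PC+P^2-4C_GP)C]$ divided by the dimension of the group [17].

First take $r_\eta^{mn}=tY^{\eta mn}$ on one hypermultiplet. This rotates into $h=-tY$, and $S$ rotates into $\beta_M$. The sign is fixed because a supersymmetric mass for $\eta$ rotates into $h=-MY$. Here

$$\begin{gathered}N=4\tau_Ht,\qquad U=N(2C_H-C_G),\qquad\sigma=4N(2C_H+C_G+b_0),\\U(\xi)=4N(4C_H^2+C_Hb_0-2C_HC_G-C_Gb_0-C_G^2+2\Delta).\end{gathered}$$

Equating the values of $S^{(3)}/2N$ from Eqs. (15) and (23) gives

$$12C_H^2+3C_Hb_0+6\Delta+6C_HC_G-C_G^2+s_0=12C_H^2+3C_Hb_0+6\Delta+2C_HC_G+C_G^2+C_Gb_0 , \tag{24}$$

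with $s_0$ evaluated at $C=C_G$ and $C_m=C_n=C_H$.

Next take $r_i^{jk}=t_{il}Y^{ljk}$, with $t_{H\tilde H}=-t_{\tilde HH}=\pm t$ on two identical hypermultiplets. This rotates into $h=\pm tY$. Now $c=0$, $N=4C_Ht$ and $U\langle C_a\rangle=N(C_H-C_G)(C_H-\frac12C_G)$. Equation (23) requires

$$\beta_t^{(3)}=8C_Ht\big[32C_H^2+4C_Hb_0-b_0^2+\kappa(8C_H^2-12C_HC_G+4\Delta-2C_Gb_0)\big]. \tag{25}$$

Equation (14) gives the same expression with $4C_Hb_0$ replaced by $3C_Hb_0+2C_HC_G+s_0$, where now $C=C_n=C_H$ and $C_m=C_G$.

These are seven conditions on five constants. They have the unique solution

$$(s_1,s_2,s_3,s_4,s_5)=(2,-2,0,1,0), \tag{26}$$

which gives Eq. (16) and completes the derivation.

The two surplus conditions are checks, as is the agreement of the other terms in Eqs. (24) and (25). The first deformation also tests $\Xi^{(3)}$, in which nothing was fitted. On a hypermultiplet $H'$, both Eq. (13) and Eq. (23) give $\Xi^{(3)}/Y$ as $\delta_{HH'}$ times the right-hand side of Eq. (25), plus

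$$\begin{aligned}16\tau_Ht\big[&8C_{H'}^2-C_{H'}(2b_0+C_G+2C_H)+2C_H^2+\tfrac12C_Hb_0\\&-C_G(b_0+2C_H+C_G)+\Delta+2\kappa C_{H'}(C_H-C_G)\big].\end{aligned} \tag{27}$$

We now apply these results to the MSSM with $\Lambda_{E,U,D}=0$. Baryon and lepton number then separate the NS couplings into independent sectors. Since $d^c$ has no mass partner, $A$ does not contribute to $R_3$ or $R_4$.

The coupling $R_4$ gives $c\propto T^{ijk}(Q_iH_1)(Q_jQ_k)$, where $T^{ijk}=(Y_d)^{il}(R_4)^{jk}_l$. If $T$ is totally symmetric then $c=0$, since colour antisymmetry would require three antisymmetrised $SU(2)$ doublets. On this RG-invariant subspace, which contains 10 of the 18 complex components of $R_4$, we have exactly

$$(\beta_{R_4})^{ij}_k=(\gamma_Q)^i_l(R_4)^{lj}_k+(\gamma_Q)^j_l(R_4)^{il}_k-(\gamma_{d^c})^l_k(R_4)^{ij}_l . \tag{28}$$

In the lepton-number violating sector, $c=0$ reads

$$(Y_d)^{mk}(R_3)^{ij}_k+(R_1)^{mi}_l(Y_e)^{lj}+(Y_u)^{mi}\big[(R_2)^j-2(m_r)_n(Y_e)^{nj}\big]=0 . \tag{29}$$

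This relation is RG invariant to all orders. For invertible $Y_e$ it can be satisfied for any of the 27 components of $R_3$ by a choice of $R_1$. When it holds, we have exactly

$$(\beta_{R_3})^{ij}_k=(\gamma_{u^c})^i_l(R_3)^{lj}_k+(\gamma_{e^c})^j_l(R_3)^{il}_k-(\gamma_{d^c})^l_k(R_3)^{ij}_l . \tag{30}$$

The effect of $r_4=(R_4)^{33}_3$ on the light stop mass was studied in Ref. [6], without flavour mixing and with $r_4$ run at one loop. That coupling is covered by Eq. (28). Thus $\beta_{r_4}=(2\gamma_{Q_3}-\gamma_{d^c_3})r_4$ to all orders in every gauge and Yukawa coupling. Keeping only $y=\lambda_t^2$ and $a=g_3^2$, this is

$$\begin{aligned}\beta_{r_4}/r_4={}&2y-\tfrac83a-10y^2-\tfrac89a^2+(30+2\kappa)y^3+(\tfrac{80}3+16\kappa)y^2a\\&-(\tfrac{64}3+\tfrac{272}9\kappa)ya^2+(\tfrac{2720}{27}+\tfrac{160}3\kappa)a^3+\cdots\end{aligned} \tag{31}$$

For an example with $c\ne0$, set $(R_9)^{33}=m_9\lambda_t$ and $(R_7)^{33}=-m_7\lambda_b$, as in Ref. [6]. The $QQu^cd^c$ part of $c$ is proportional to $z=m_7+m_9-2m_4$. Keeping only $y$ and $a$, we have $\beta_z=(\gamma_{H_1}+\gamma_{H_2}+\omega)z$, where $\omega$ is a stability exponent of the supersymmetric fixed point $m_4=m_7=m_9$.

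For $r$ along $R_7$, we find $\xi=4yr$, $X(r)=-yr$, $\sigma=U(\xi)=0$ and $\xi\langle\Theta\rangle=\frac19a^2\xi$. The last term of Eq. (13) cancels between two $SU(2)$ contractions. Hence

$$\omega=-2y+10y^2-\tfrac{32}3ay-(30+2\kappa)y^3+\tfrac{16}3(\kappa-5)ay^2+(\tfrac{320}9+\tfrac{16}3\kappa)a^2y+\cdots \tag{32}$$

The first term is the eigenvalue $-2\lambda_t^2$ of the stability matrix in Ref. [6].

In conclusion, the NS trilinear couplings are renormalised to all orders only through the anomalous dimensions, the quartic polynomial $c=v_i\partial^iW$, and an antisymmetric mixing between fields that can pair into a mass term. This gives exact β-functions for RPV couplings on the subspaces of Eqs. (28)–(30). We have also found the complete three-loop β-functions of all the NS trilinear couplings and higgsino masses. With Ref. [1], every soft parameter of mass dimension one in the general RPV MSSM can therefore be run at three loops. The NS contributions to the scalar masses remain at the two-loop order of Ref. [5].
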